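# A Criterion for Integrality in Codimension Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be an even linkage class of codimension two subschemes of $\mathbb P^n$ which are not arithmetically Cohen–Macaulay. We determine exactly which non-minimal members of $\mathcal L$ deform in $\mathcal L$, with constant cohomology, to integral subschemes. The criterion holds for every $\mathcal L$ and in every characteristic. It implies that the integral deformation classes have at most two minimal elements under domination. In characteristic zero we also give exact criteria for reducedness and for nonsingularity in codimension one.

## Introduction

By a theorem of Gruson and Peskine [3], the numerical character of an arithmetically Cohen–Macaulay (ACM) space curve decides whether it deforms with constant cohomology to an integral curve. Nollet [9] studied the same problem in a non-ACM even linkage class $\mathcal L$ of codimension two in $\mathbb P^n$. He found necessary conditions for integrality and proved that they suffice for subschemes which already dominate an integral one [9, theorems 5.8 and 5.11]. This settles the problem when $\mathcal L$ has an integral minimal element. For other classes he later derived further necessary conditions from fixed loci, and solved the problem for space curves whose Rao module is a complete intersection [10]. Buchsbaum classes are treated in [1], [2] and [12]. The case of syzygy bundles on $\mathbb P^4$ is a question of Nollet and Rao [11, question 1.4]. Here we give a criterion which is necessary and sufficient in every class.

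Section one recalls the invariants of [9]: two integers $s_0\le t_1$ attached to $\mathcal L$, and two functions $\bar\eta_X,\bar\theta_X$ attached to $X\in\mathcal L$. In section two we define a further function $\kappa$, computed from the minors of a matrix associated with $\mathcal L$. Section three deals with integral hypersurfaces of least degree through a member of $\mathcal L$.

Section four contains the main result (theorem 4.3). *A non-minimal $X\in\mathcal L$ deforms in $\mathcal L$ with constant cohomology to an integral subscheme if and only if $\bar\eta_X\ge\kappa$ and one of the following holds:*

- *the support of $\bar\theta_X$ is a nonempty interval $[u,v]$ with $u\le s_0$ and $v\ge t_1-1$;*
- *$\bar\theta_X=0$, and some minimal element of $\mathcal L$ lies on an integral hypersurface of degree $s_0$.*

No integral subscheme has to be known in advance. We deduce that there are at most two minimal integral classes (corollary 4.4), and we answer the integrality part of the question of Nollet and Rao for every $n$ (example 4.6).

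In section five we work in characteristic zero and decide which classes contain a reduced subscheme, and which contain a variety that is nonsingular in codimension one (theorem 5.5). For $n=3$ the latter are the smooth connected curves.

Two properties of the minimal elements remain input data: whether some minimal element is integral, and whether one lies on an integral hypersurface of degree $s_0$. Cohomology decides neither of them ([9, example 5.14] and example 4.8). We do not treat smoothness for $n\ge4$.

The rank functions of section two come from the work of Martin-Deschamps and Perrin [6], [7], and the dimension counts are in the spirit of Chang [2]. Our use of Bertini's theorem follows [9, proposition 5.9]. The idea that fixed loci obstruct integrality is Nollet's [9], [10], so the main new point of theorem 4.3 is sufficiency. Conditions for smooth degeneracy curves in $\mathbb P^3$ are given in [7]. We have not compared our statements in detail with those of [7] and [10], and we claim no priority for the necessity of $\bar\eta_X\ge\kappa$ or for the case of smooth curves.

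## 1. Even Linkage Classes and Their Invariants

This section collects what we need from [8] and [9]. The field $k$ is algebraically closed and $n\ge3$. A sheaf $\mathcal P=\bigoplus\mathcal O(-a_i)$ is called *dissocié*, and we put $\mathcal P^\#(l)=\#\{i:a_i\le l\}$. Indicator functions are written $\mathbf 1$.

**Notation 1.1.** Fix a non-ACM even linkage class $\mathcal L$ of subschemes of pure codimension two in $\mathbb P^n$. By [8] (see [9, §1]) there is a reflexive sheaf $\mathcal N_0\ne0$ with no line bundle summand, satisfying $H^1_*(\mathcal N_0^\vee)=0$ and $\mathcal Ext^1(\mathcal N_0,\mathcal O)=0$, such that $\mathcal L$ consists of the codimension two subschemes $X$ having a *resolution*
$$0\to\mathcal P\to\mathcal N=\mathcal N_0\oplus\mathcal Q\to\mathcal I_X(h)\to0\tag{1}$$
with $\mathcal P,\mathcal Q$ dissocié. We twist $\mathcal N_0$ so that the least value of $h$ is $0$. Then $h=h_X$ is the *height* of $X$, and $X$ is *minimal* if $h_X=0$. There is a minimal $X_0$ with a resolution $0\to\mathcal P_0\to\mathcal N_0\to\mathcal I_{X_0}\to0$.

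Every twist of (1) is exact on global sections. The sheaf $\mathcal N$ is locally free in codimension $\le3$, since there it has projective dimension $\le1$ and $\mathcal Ext^1(\mathcal N,\mathcal O)=0$.

Let $s_0(X)$ be the least degree of a nonzero form in $I_X$. Put $s_0=s_0(X_0)$, and let $t_1\ge s_0$ be the least degree in which the forms of $I_{X_0}$ have no common factor. These integers depend only on $\mathcal L$ [9, remark 3.13].

**Definition 1.2.** For $X$ as in (1), put
$$s_X=s_0(X)-h_X,\qquad \bar\eta_X=\mathcal P_0^\#+\mathcal Q^\#-\mathcal P^\#,\qquad \bar\theta_X=\bar\eta_X-\mathbf 1_{[s_X,\,s_0-1]}.$$
The function $\bar\eta_X$ is the $n$th difference of $h^0(\mathcal I_X(l+h_X))-h^0(\mathcal I_{X_0}(l))$. Thus in the notation of [9] we have $\bar\eta_X(l)=\eta_X(l+h_X)$ and $\bar\theta_X(l)=\theta_X(l+h_X)$.

The *class* of $X$ is the set of subschemes to which $X$ deforms in $\mathcal L$ with constant cohomology. A class is *integral* if it has an integral member.

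**Theorem 1.3** ([9, 2.6, 2.7, 3.6 and 3.8–3.10]).

1. *The assignment $X\mapsto\bar\eta_X$ is a bijection from the classes onto the finitely supported functions $\mathbb Z\to\mathbb N$ whose support meets $(-\infty,s_0)$ in an interval $[s,s_0-1]$ with $s\le s_0$. Here $s=s_X$ and $h_X=\sum\bar\eta_X(l)$. Domination corresponds to the pointwise order.*
2. *Each class has a member obtained from $X_0$ by a sequence of basic double links $I_{Y''}=\ell I_{Y'}+(F)$, where $\ell$ is linear and $F\in I_{Y'}$ is prime to $\ell$. Such a link raises $\bar\eta$ by one at $\deg F-h_{Y''}$ and leaves its other values unchanged.*

**Theorem 1.4** ([9, theorem 4.7 and proposition 5.2]). *If $X\in\mathcal L$ is integral and $\bar\theta_X\ne0$, then the support of $\bar\theta_X$ is an interval $[u,v]$ with $u\le s_0$ and $v\ge t_1-1$.*

## 2. Rank Functions

We now vary the first map in (1) and measure how freely it can be varied at a given point.

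**Notation 2.1.** Fix a resolution (1). Write $s=s_X$ and $\mathcal P=\bigoplus_{i=1}^r\mathcal O(-a_i)$ with $a_1\le\dots\le a_r$. An element $\phi$ of $V=\operatorname{Hom}(\mathcal P,\mathcal N)$ is a list of *columns* $\phi_i\in H^0(\mathcal N(a_i))$, and we call $a_i$ the degree of $\phi_i$. The image of
$$\det(\phi_1,\dots,\phi_r,\,\cdot\,):\mathcal N\to\mathcal O(h)$$
defines a subscheme $X_\phi$. Determinants are formed on the locally free locus and extended by reflexivity.

Let $V^\circ\subset V$ be the nonempty open set where $\operatorname{codim}X_\phi\ge2$. For $\phi\in V^\circ$ the cokernel of $\phi$ is locally free in codimension one and has positive depth elsewhere. It is therefore torsion free and equal to $\mathcal I_{X_\phi}(h)$. So the $X_\phi$ with $\phi\in V^\circ$ form a flat family which contains $X$ and lies in the class of $X$.

**Definition 2.2.** Let $x$ be a point, not necessarily closed, at which $\mathcal N$ is locally free. Trivialize $\mathcal O(1)$ near $x$ by a linear form. The sections of $\mathcal N(l)$ span a subspace $F_l(x)$ of the fibre $\mathcal N|_x$, and these subspaces increase with $l$. Put
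$$\rho(l,x)=\dim F_l(x)-\mathcal P^\#(l).$$
This is $0$ for $l\ll0$ and $1$ for $l\gg0$. If $\rho_0$ denotes the same function for $X_0$, then
$$\rho(l,x)=\bar\eta_X(l)+\rho_0(l,x),\tag{2}$$
so $\rho$ depends only on the class of $X$. For a subvariety $Z$ we write $\rho(l,Z)$ for the value at its generic point, which is also the value at a general closed point. Finally put
$$\kappa(l)=\max\{-\rho_0(l,x):\operatorname{codim}x\le2\}.$$

To compute $\kappa$, embed $\mathcal N_0$ in a dissocié sheaf by dualizing a surjection onto $\mathcal N_0^\vee$. Write the generators of $H^0_*(\mathcal N_0)$ of degree $\le l$ as the columns of a matrix. Then $\kappa(l)=\mathcal P_0^\#(l)-j$, where $j$ is the largest integer such that the $j\times j$ minors have no common zero of codimension $\le2$.

**Lemma 2.3.** *Let $G_1\subset\dots\subset G_t$ be vector spaces of dimensions $g_i$, and consider tuples $(v_i)\in\prod G_i$.*

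1. *An independent tuple exists if and only if $g_i\ge i$ for all $i$.*
2. *The tuples in which $v_i$ is the first vector depending on its predecessors form a set which is empty or irreducible of codimension $g_i-i+1$.*
3. *The tuples of rank $\le t-2$ have codimension at least $\min_{i<j}\,(g_i-i+1)+(g_j-j+2)$.*

*Proof.* Choose the vectors in order. The first dependent vector $v_i$ is confined to an $(i-1)$-dimensional subspace of $G_i$. The second, $v_j$, is confined to a $(j-2)$-dimensional subspace of $G_j$. ∎

We apply this through evaluation at a closed point $x$, which is a linear surjection $V\to\prod F_{a_i}(x)$. In that case $g_i-i\ge\rho(a_i,x)$. Part (1) gives the following.

**Corollary 2.4.** *A subvariety $Z$ of codimension $\le3$ lies on every $X_\phi$ if and only if $\rho(l,Z)<0$ for some $l$. Hence $\rho\ge0$ in codimension $\le1$, and $\bar\eta_X\ge\kappa$ if and only if the $X_\phi$ with $\phi\in V^\circ$ have no common component.*

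**Lemma 2.5.**

1. *If $\rho(s-1,x)\ge0$, the columns of degree $<s$ of any $\phi\in V^\circ$ are independent at $x$.*
2. *$\rho(l,\mathbb P^n)\ge1$ for $l\ge s$.*
3. *If $a_r\le s$, then $X$ is minimal.*

*Proof.* All sections of $\mathcal N(s-1)$ come from $\mathcal P(s-1)$. So the columns of degree $<s$ span $F_{s-1}(x)$, which gives (1). A lift of a nonzero section of $\mathcal I_X(l+h)$ is generically independent of the columns, which gives (2).

If $a_r\le s$, then by (2) the sheaf $\mathcal N(s)$ is generically generated by its sections. So is its quotient $\mathcal I_{X_0}(s)$. Thus $s=s_0$, and $\bar\eta_X$ vanishes below $s_0$. For $l\ge s_0$ we have $\rho(l,\mathbb P^n)=1\le\rho_0(l,\mathbb P^n)$, so $\bar\eta_X(l)=0$ by formula (2). ∎

**Definition 2.6.** The resolution (1) is *trim* if $\mathcal O(-a_r)$ is not a direct summand of $\mathcal N$.

Every $X\in\mathcal L$ has a trim resolution. Indeed, by the Krull–Schmidt theorem a summand $\mathcal O(-a_r)$ of $\mathcal N$ may be taken in $\mathcal Q$. The induced map $\mathcal P\to\mathcal O(-a_r)$ is nonzero, since $\mathcal I_X$ has no invertible quotient. As all $a_i\le a_r$, it is a split surjection, and the summand can be cancelled.

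## 3. Hypersurfaces of Least Degree

A hypersurface of least degree through an integral subscheme is integral. In this section we construct such hypersurfaces and study the maps that define them.

**Notation 3.1.** Put $\mathcal A=\mathcal P\oplus\mathcal O(-s)$, and write maps $\mathcal A\to\mathcal N$ as $\psi=(\phi,\sigma)$. For fixed $\phi\in V^\circ$, the forms $\det\psi$ are exactly the forms of degree $s_0(X)$ in $I_{X_\phi}$. Call $\psi$ *good* if $\phi\in V^\circ$ and $\det\psi$ is irreducible. This is an open condition.

The class of $X$ has *property* (H) if one of its members lies on an integral hypersurface of degree $s_0(X)$.

**Lemma 3.2.** *Let $\mathcal B,\mathcal R$ be dissocié sheaves with*
$$\mathcal P_0^\#+\mathbf 1_{l\ge s_0}+\mathcal R^\#-\mathcal B^\#=\bar\theta_X.$$
*Then the class of $X$ has* (H) *if and only if some map $\mathcal B\to\mathcal N_0\oplus\mathcal R$ has irreducible determinant. In particular, if the class has* (H)*, then for any resolution of any member the general $\psi$ is good.*

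*Proof.* The pair $(\mathcal A,\mathcal Q)$ of any resolution of any member satisfies the displayed equation. Any two pairs satisfying it become isomorphic once a suitable dissocié sheaf is added to both terms of each. So it is enough to show that adding a dissocié $\mathcal D$ to $\mathcal B$ and $\mathcal R$ does not affect the existence of an irreducible determinant.

In one direction, replace a map $\chi$ by $\chi\oplus1_{\mathcal D}$. In the other, a general map has irreducible determinant and invertible component $\mathcal D\to\mathcal D$. Row and column operations then bring it to the form $\chi\oplus1_{\mathcal D}$. ∎

**Lemma 3.3.** *Let $U\subset\mathbb P^n$ be integral and locally closed of dimension $\ge2$. Let $W$ be a finite dimensional, base point free space of sections of a line bundle $\mathcal M$ on $U$. Suppose that for some $d>0$ and $0\ne c\in H^0(\mathcal M(-d))$, the space $W$ contains $cg$ for all forms $g$ of degree $d$. Then the zero scheme of a general member of $W$ is irreducible and generically reduced, and meets any prescribed dense open set.*

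*Proof.* Let $U'\subset U$ be a dense open set on which $c\ne0$. On $U'$, the morphism defined by $W$ followed by a linear projection is a Veronese embedding. So this morphism is unramified on $U'$ and has image of dimension $\ge2$. For such a morphism the preimage of a general hyperplane is nonempty, irreducible and reduced, in any characteristic [4, théorème 6.10]. Since $W$ has no base points, its general member contains no component of $U\setminus U'$. ∎

**Proposition 3.4.**

1. *If $\bar\theta_X=0$, the class of $X$ has* (H) *if and only if the minimal class has* (H).
2. *If the support of $\bar\theta_X$ is a nonempty interval $[u,v]$ with $u\le s_0$ and $v\ge t_1-1$, the class of $X$ has* (H).

*Proof.* Part (1) follows from lemma 3.2.

For (2), note that $v\ge s_0-1$. The function $\epsilon=\bar\theta_X-\mathbf 1_{[s_0,v]}$ is nonnegative and vanishes above $v$, and its support below $s_0$ is $[u,s_0-1]$. By theorem 1.3 there is a subscheme $Y$ with $\bar\eta_Y=\epsilon$ and $s_Y=u$, obtained from $X_0$ by basic double links $I_{Y''}=\ell I_{Y'}+(F)$ with $\deg F\le v+h_{Y''}$.

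We claim that the forms of degree $d=v+1+h_Y$ in $I_Y$ have no common factor. The corresponding statement holds for $X_0$ because $v+1\ge t_1$. It passes from $Y'$ to $Y''$, because a common factor would divide both $\ell$ and $F$. This proves the claim.

Since $u\le v$, the ideal $I_Y$ contains a nonzero form of degree $d-1$. Apply lemma 3.3 to $(I_Y)_d$ on the complement of its base locus. As this base locus has codimension $\ge2$, the general form in $(I_Y)_d$ is irreducible. If $\mathcal P_Y,\mathcal Q_Y$ come from a resolution of $Y$, this form is the determinant of a map
$$\mathcal P_Y\oplus\mathcal O(-v-1)\to\mathcal N_0\oplus\mathcal Q_Y.$$
Since $\epsilon+\mathbf 1_{l\ge s_0}-\mathbf 1_{l\ge v+1}=\bar\theta_X$, lemma 3.2 finishes the proof. ∎

**Lemma 3.5.** *Assume that the resolution is trim. Let $\psi=(\phi,\sigma)$ be good, and let $S$ be the hypersurface $\det\psi=0$.*

1. *The sections $\phi_1,\dots,\phi_{r-1},\sigma$ are independent at the generic point of $S$.*
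2. *If $l<a_r$ and $\rho(l,\mathbb P^n)=1$, every section of $\mathcal N(l)$ comes from $\mathcal A(l)$.*
3. *If $\rho(l,D)=0$ for some $l\ge s$ and some prime divisor $D$, then $D=S$ and every element of $V$ factors through $\psi$.*

*Proof.* Put $f=\det\psi$. The cokernel $\mathcal C=\mathcal I_{X_\phi,S}(h)$ of $\psi$ is torsion free of rank one on $S$. Consider
$$g:\mathcal N\to\mathcal O(h+s-a_r),\qquad g(\tau)=\det(\phi_1,\dots,\phi_{r-1},\tau,\sigma).$$
It sends $\phi_r$ to $f$ and kills the other columns of $\psi$. So it induces a map $\bar g:\mathcal C\to\mathcal O_S(h+s-a_r)$. If $\bar g$ were zero, then $g/f:\mathcal N\to\mathcal O(-a_r)$ would split $\phi_r$, contrary to trimness. Hence $\bar g\ne0$. This proves (1) and shows that $\bar g$ is injective.

For (2), suppose that $\tau\in H^0(\mathcal N(l))$ has nonzero image in $\mathcal C$. Then $l\ge s$ and $g(\tau)\ne0$. So $\sigma$, $\tau$ and the $\phi_i$ of degree $\le l$ are generically independent, and $\rho(l,\mathbb P^n)\ge2$.

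In (3), the rank of $F_l$ along $D$ is less than $\mathcal A^\#(l)$. So the determinant of every map $\mathcal A\to\mathcal N$ vanishes on $D$. Thus $D=S$, and $\bar g$ kills every section of $\mathcal N(a_r)$. These sections therefore vanish in $\mathcal C$. Multiplying by forms, we see that sections of lower degree do too. ∎

## 4. The Classification of Integral Subschemes

In this section we move $X$ in a linear system on its hypersurface of least degree, and show that $\kappa$ controls the base locus. We then prove the main theorem and give examples.

For a good $\psi$ with hypersurface $S$, let $U_\psi\subset S$ be the open set where $\mathcal N$ is locally free, $\psi$ has rank $r$, and the columns of degree $<s$ are independent. It contains $S\setminus X_\phi$, so it is dense.

**Proposition 4.1.** *Assume that the resolution is trim and $a_r>s$. Let $\psi=(\phi,\sigma)$ be good, let $\mu:\mathcal P\to\mathcal O(-s)$ be general, and put $\phi'=\phi+\sigma\mu$. Then $\phi'\in V^\circ$ and $X_{\phi'}\subset S$. Moreover $X_{\phi'}\cap U_\psi$ is irreducible, generically reduced, and not contained in $X_\phi$.*

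*Proof.* The condition $\phi'\in V^\circ$ is open and holds for $\mu=0$. We have $X_{\phi'}\subset S$ because $\det(\phi',\sigma)=\det\psi$.

On $U=U_\psi$, the kernel of $\psi|_U$ is a line subbundle $\mathcal K\subset\mathcal A|_U$, and $\mathcal A|_U/\mathcal K$ is a subbundle of $\mathcal N|_U$. Restricting the maps $\lambda:\mathcal A\to\mathcal O(-s)$ to $\mathcal K$ gives a space $W$ of sections of $\mathcal K^\vee(-s)$. At a base point of $W$, the line $\mathcal K$ would lie in the summands of degree $<s$. The definition of $U$ excludes this.

Let $c:\mathcal K\to\mathcal O_U(-a_r)$ be the $r$th coordinate. It is nonzero by lemma 3.5(1), and $W$ contains its product with every form of degree $a_r-s>0$. So lemma 3.3 applies to $W$.

Up to a scalar, a general $\lambda$ equals $(-\mu,1)$. Its kernel is the graph of $\mu$, on which $\psi$ restricts to $\phi'$. Hence $X_{\phi'}\cap U$ is defined by the determinant of $(\ker\lambda)|_U\to\mathcal A|_U/\mathcal K$. That is, it is the zero scheme of $\lambda|_{\mathcal K}$. Now use lemma 3.3 with the open set $S\setminus X_\phi$. ∎

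**Proposition 4.2.** *Assume that the resolution is trim, that the class of $X$ has* (H)*, and that $\bar\eta_X\ge\kappa$. Then for general $\psi$, the set $S\setminus U_\psi$ has codimension $\ge3$ in $\mathbb P^n$.*

*Proof.* We have $\rho\ge0$ in codimension $\le2$. By lemma 2.5(1), it is enough to show that $\psi$ has rank $\ge r$ at every point of codimension two. There are two cases.

Suppose that $\rho(l,D)=0$ for some $l\ge s$ and some prime divisor $D$. By lemma 3.5(3), every $\phi'\in V$ factors through $\psi$. A point where $\psi$ has rank $<r$ then lies on every $X_{\phi'}$, so it has codimension $\ge3$ by corollary 2.4.

Otherwise consider the integer
$$\dim F_l(x)-\mathcal A^\#(l)=\rho(l,x)-\mathbf 1_{l\ge s}.$$
It is $\ge0$ in codimension $\le1$, by assumption and lemma 2.5(2), and it is $\ge-1$ in codimension two. Partition the locally free locus of $\mathcal N$ into finitely many irreducible locally closed sets on which all $\dim F_l$ are constant. Order the columns of $\psi$ by degree and apply lemma 2.3(3). At a closed point of a stratum of codimension $\le1$, the maps of rank $<r$ have codimension $\ge3$. On a stratum of codimension two, they have codimension $\ge1$. So the pairs $(\psi,x)$ with rank $<r$ have codimension $\ge3$ in $\operatorname{Hom}(\mathcal A,\mathcal N)\times\mathbb P^n$, and the claim follows for general $\psi$. ∎

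**Theorem 4.3.** *Let $X\in\mathcal L$ be non-minimal. The class of $X$ is integral if and only if both of the following hold.*

1. *Either the support of $\bar\theta_X$ is a nonempty interval $[u,v]$ with $u\le s_0$ and $v\ge t_1-1$, or $\bar\theta_X=0$ and the minimal class has* (H).
2. *$\bar\eta_X(l)\ge\kappa(l)$ for all $l$.*

*Proof.* Every resolution of a member of the class has $a_r>s$, by lemma 2.5(3).

Assume (1) and (2), and choose a trim resolution of $X$. By proposition 3.4 and lemma 3.2, a general $\psi$ is good. Take $\phi'$ as in proposition 4.1. The subscheme $X_{\phi'}\subset S$ lies in the class of $X$. In particular it has pure codimension two and no embedded points. By proposition 4.2, all its generic points lie in $U_\psi$. It is therefore irreducible and generically reduced, hence integral.

Conversely, let $X$ be integral. Its class has (H), so (1) follows from theorem 1.4 and proposition 3.4(1). Write $X=X_\phi$ for a trim resolution, and extend $\phi$ to a good $\psi$. If (2) fails, then by corollary 2.4 all $X_{\phi'}$ with $\phi'\in V^\circ$ share a component, which must be $X$. They have the same Hilbert polynomial as $X$, so they all equal $X$. This contradicts proposition 4.1. ∎

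**Corollary 4.4.** *The integral classes in $\mathcal L$ have at most two minimal elements under domination.*

*Proof.* Divide the functions $\bar\eta$ of integral classes into two sets, according to whether $\bar\eta(s_0)>0$ or $\bar\eta(s_0)=0$. It is enough to show that each set is closed under pointwise minimum. Taking minima preserves the conditions of theorem 1.3(1) and the inequality $\bar\eta\ge\kappa$. It also commutes with forming $\bar\theta=\max(\bar\eta-\mathbf 1_{l<s_0},0)$.

In the first set, all the intervals $[u,v]$ contain $s_0$. So the intersection of two of them again satisfies theorem 4.3(1).

In the second set we need only consider two nonzero functions. Each has $\bar\theta$ either zero or with support $[u,s_0-1]$. So both are positive at $s_0-1$, and their minimum is nonzero. If one of them has $\bar\theta=0$, then the minimal class has (H) and the minimum has $\bar\theta=0$. Otherwise the minimum has the smaller of the two intervals as the support of its $\bar\theta$. ∎

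**Remark 4.5.** Two minimal integral classes do occur [9, examples 5.13 and 5.15]. The proof of theorem 4.3 uses non-minimality only through the inequality $a_r>s$. So the theorem also holds for the minimal class whenever $\mathcal P_0$ has a summand $\mathcal O(-a)$ with $a>s_0$.

Twisting $\mathcal N_0$ translates $\bar\eta_X,\bar\theta_X,\kappa,s_X,s_0,t_1$ all by the same amount. In the examples we use the natural grading of the given bundle.

**Example 4.6.** Let $f_1,\dots,f_{n+1}$ be forms without common zero, of degrees $0<d_1\le\dots\le d_{n+1}$. Let $\mathcal N_0$ be the kernel of $\bigoplus\mathcal O(-d_i)\to\mathcal O$. The module $H^0_*(\mathcal N_0)$ is minimally generated by the Koszul relations $e_{ij}=f_ie_j-f_je_i$.

Let $m$ be the least index with $f_m(x)\ne0$. The identity $f_me_{ij}=f_ie_{mj}-f_je_{mi}$ shows that the $e_{mj}$ of degree $\le l$ with $j\ne m$ form a basis of $F_l(x)$. So $F_l(x)$ has dimension
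$$R_m(l)=\#\{j\ne m:d_m+d_j\le l\},$$
and the least ranks in codimensions $0,1,2$ are $R_1,R_2,R_3$. We claim that $\mathcal P_0=\bigoplus_{j=1}^{n-1}\mathcal O(-\delta_j)$, where
$$\delta_1=d_1+d_2,\qquad\delta_j=\max(d_1+d_{j+2},\,d_2+d_{j+1})\quad(j\ge2),$$
and that
$$s_0=d_1+d_3,\qquad t_1=d_2+d_{n+1},\qquad\kappa=\mathcal P_0^\#-R_3.$$

Let $a_j$ be the degrees of $\mathcal P_0$. From $\mathcal P_0^\#\le R_2$ we get $a_1\ge d_1+d_2$, and $a_j\ge d_2+d_{j+1}$ for $j\ge2$. Next, $s_0\le d_2+d_3$. Otherwise the minimal generators $e_{12},e_{13},e_{23}$ would be part of a basis of $H^0_*(\mathcal P_0)$, although they satisfy a relation. Lemma 2.5(2) now gives $R_1(a_j)\ge j+1$ for $j\ge2$. So $a_j\ge\delta_j$ for all $j$.

On the other hand, take the columns $e_{12}$ and $p_je_{1,j+2}+q_je_{2,j+1}$ for $2\le j\le n-1$, of degrees $\delta_j$, with general forms $p_j,q_j$. The coordinates $3,\dots,n+1$ of the latter columns form a bidiagonal matrix with coprime minors $\prod(p_jf_1)$ and $\prod(q_jf_2)$. So the columns are independent in codimension one. They therefore define a minimal element, and $a_j=\delta_j$.

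The section $e_{13}$ is independent of these columns, and all sections of lower degree are multiples of $e_{12}$. This gives $s_0$. For $l<d_2+d_{n+1}$, the last coordinate of every column and of every section of $\mathcal N_0(l)$ is divisible by $f_1$, so the corresponding determinants all vanish where $f_1=0$. Since $R_2(d_2+d_{n+1})=n$, this gives $t_1$.

*If $d_1<d_{n+1}$, the minimal class does not have* (H). Indeed $\deg\det\psi\ge(n-1)d_1$, and we show that $\det\psi$ vanishes on a hypersurface of smaller degree.

- If $d_1<d_2$, then $R_2(s_0)=1<\mathcal A^\#(s_0)$, so $\det\psi$ vanishes where $f_1=0$.
- If $d_1=d_2$, then $\mathcal A=\bigoplus_{j\ge2}\mathcal O(-d_1-d_j)$. Let $\nu\le n-1$ be the number of $j$ with $d_j=d_{n+1}$. The last $\nu$ coordinates vanish on the $n-\nu$ columns of lowest degree. On the other columns they form a square matrix of linear combinations of the $f_i$ of degree $d_1$. Its determinant has degree $\nu d_1$, and $\det\psi$ vanishes wherever it does. If $\nu=n-1$, this determinant is a binary form in $f_1,f_2$, so it has a factor of degree $d_1$.

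In particular no minimal element is integral. Thus *for $d_1<d_{n+1}$, the class of $X$ is integral if and only if the support of $\bar\theta_X$ is a nonempty interval $[u,v]$ with $u\le d_1+d_3$ and $v\ge d_2+d_{n+1}-1$, and $\bar\eta_X\ge\mathcal P_0^\#-R_3$.*

For $n=4$, the function $\kappa$ equals $1$ on $[d_1+d_2,\,d_1+d_3-1]\cup[\delta_3,\,d_3+d_4-1]$ and is $\le0$ elsewhere. The inequalities become
$$s_X\le d_1+d_2,\qquad u\le d_1+d_3,\qquad v\ge\max(d_2+d_5,\,d_3+d_4)-1.$$

Finally let all $d_i$ equal $d$, and let $\operatorname{char}k=0$. Then $\kappa\le0$ and $\mathcal N_0(2d)$ is globally generated. By Kleiman's transversality theorem [5], the general minimal element $X_0$ and the general hypersurface $\det\psi=0$ are normal. So (H) holds. The group $H^1(\mathcal I_{X_0})$ is the part of degree $(3-n)d$ of $k[x_0,\dots,x_n]/(f_1,\dots,f_{n+1})$. Hence $X_0$ is connected, and so integral, exactly when $n\ge4$.

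**Example 4.7.** Cohomology does not determine $\kappa$. Let $b\ge2$, and let $\mathcal N_0$ be a direct sum of $m$ bundles on $\mathbb P^3$ as in example 4.6, each with degrees $(1,1,b,b)$. Each summand determines a line $f_1=f_2=0$. Let $c$ be the largest number of these lines that coincide.

Off the lines, $F_l$ has rank $0$ for $l<2$, rank $m$ for $2\le l\le b$, and full rank $3m$ for $l>b$. So the $m$ sections of degree $2$ and $2m-1$ general sections of degree $b+1$ define a minimal curve, and $s_0=t_1=b+1$. The cohomology of this curve does not depend on $c$.

However, $\kappa=c$ on $[2,b]$, $\kappa=c-1$ on $[b+1,2b-1]$, and $\kappa\le0$ elsewhere. The minimal curves contain the lines and are not integral. For $c\ge2$, theorem 4.3 shows that the least integral class has $\bar\eta=\max(\kappa,0)$. Its height is $(b-1)(2c-1)$.

**Example 4.8.** Property (H) is not determined by cohomology together with $s_0,t_1,\kappa$. Let $\operatorname{char}k\ne2$, and let $C$ be four skew lines on a smooth quadric $Q\subset\mathbb P^3$. The generators of $H^0_*(\omega_C)$ give a resolution
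$$0\to\mathcal O(-2)^4\to\mathcal N\to\mathcal I_C\to0.$$
The five sections of $\mathcal N(2)$ have rank $\ge4$ everywhere, since their cokernel is a line bundle on $Q$.

Pull back by the flat map $\pi:\mathbb P^3\to\mathbb P^3$ given by $y_i=x_i^2$. This tensors all graded cohomology modules with $k[x]$ over $k[y]$. By lemma 2.5(3), the curve $\pi^{-1}C$ is minimal. It has $s_0=4$, $t_1=8$ and $\kappa\le0$, and neither $\kappa$ nor the cohomology depends on $Q$. Every nonzero $\det\psi$ defines $\pi^{-1}Q$. So (H) holds for the quadric $\sum y_i^2=0$ and fails for the quadric $y_0y_1=y_2y_3$.

## 5. Reduced and Normal Subschemes

In this section $\operatorname{char}k=0$. We add first order data of $\mathcal N_0$ to the rank functions in order to locate the singularities of the general $X_\phi$.

From now on $x$ denotes a closed point at which $\mathcal N$ is locally free. If a section $\tau$ vanishes at $x$ and $w$ is a linear form on $\mathcal N|_x$, then $w(d\tau)$ is a cotangent vector at $x$. We call $\phi\in V$ *singular at $x$* if $x\in X_\phi$ and the tangent space of $X_\phi$ at $x$ has codimension $<2$. Let $\mathcal X\subset V\times\mathbb P^n$ be the total space of the $X_\phi$.

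**Lemma 5.1.** *If $\phi$ has rank $\le r-2$ at $x$, it is singular at $x$.*

*Suppose instead that it has rank $r-1$. Let $\phi_i$ be the first column which depends at $x$ on its predecessors. Subtract multiples of these to obtain a section $\tau\in H^0(\mathcal N(a_i))$ vanishing at $x$. Let $K$ be the two-dimensional annihilator of the columns at $x$.*

1. *$\phi$ is singular at $x$ if and only if $w(d\tau)=0$ for some nonzero $w\in K$.*
2. *$\mathcal X$ is smooth of codimension two at $(\phi,x)$ unless such a $w$ exists in $K\cap F_{a_i}(x)^\perp$.*

*Proof.* In the first case all maximal minors vanish to order two at $x$. In the second, $X_\phi$ is locally the zero scheme of $\tau$ in the rank two bundle $\mathcal N/\langle\phi_j:j\ne i\rangle$. This gives (1). The same description holds for $\mathcal X$, and varying $\phi_i$ changes $\tau(x)$ by an arbitrary element of $F_{a_i}(x)$. This gives (2). ∎

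**Definition 5.2.** Let $l\le m\le m'$. Let $\tau$ range over the sections of $\mathcal N(l)$ vanishing at $x$, and let $w$ and $w'$ range over $F_m(x)^\perp$ and $F_{m'}(x)^\perp$.

- The pair $(l,m)$ is *degenerate* at $x$ if always $w(d\tau)=0$.
- The triple $(l,m,m')$ is *degenerate* at $x$ if always $w(d\tau)\wedge w'(d\tau)=0$.

These conditions are constructible in $x$. *Degenerate along $Z$* means degenerate at a general point of the subvariety $Z$.

Let $\zeta$ be the generic point of $Z$, and let $E_l$ be the image of $H^0(\mathcal N(l))$ in $F_l(\zeta)/F_{l-1}(\zeta)$. Put
$$c(Z)=\inf\{l:\dim_kE_l>\dim_{k(\zeta)}F_l(\zeta)/F_{l-1}(\zeta)\}.$$

All these notions depend only on $\mathcal N_0$. To see this, add a summand $\mathcal O(-b)$. If $b\le l$, then $w$ and $w'$ kill it, and if $b>l$, then $\tau$ has no component in it. In the definition of $c(Z)$, both dimensions rise by one for $l=b$ and are otherwise unchanged.

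By formula (2), the following conditions on $Z$ therefore involve $X$ only through $\bar\eta_X$.

**(A)** $\rho(l,Z)\ge-1$ for all $l$, and no triple $(l,m,m')$ degenerate along $Z$ has $\rho(l,Z)=\rho(m,Z)=-1$ and $\rho(m',Z)\le0$.

**(B)** If $(l,m)$ is degenerate along $Z$ and $\rho(l,Z)=\rho(m,Z)=0$, then $l<c(Z)$ and $\rho(j,Z)=0$ for all $j\le l$.

**Lemma 5.3.** *Every $\phi\in V$ is singular at $x$ if and only if* (A) *fails for $Z=\{x\}$.*

*Proof.* If $\rho(l,x)\le-2$, every $\phi$ has rank $\le r-2$ at $x$. Suppose next that a triple $(l,m,m')$ violates (A) and that $\phi$ has rank $r-1$. The columns of degree $\le l$ are dependent, so $\tau$ has degree $\le l$. The columns of degree $\le m$ span $F_m(x)$, so $K\subset F_m(x)^\perp$. The columns together with $F_{m'}(x)$ span a space of dimension at most $r+\rho(m',x)\le r$, so $K\cap F_{m'}(x)^\perp\ne0$. By degeneracy and lemma 5.1(1), $\phi$ is singular at $x$.

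Conversely assume (A). If $\rho(\cdot,x)\ge0$, the general $X_\phi$ misses $x$. Otherwise let $l$ and $m$ be the first and last integers with $\rho=-1$, and let $m'$ be the last with $\rho\le0$. Choose $\tau,w,w'$ showing that $(l,m,m')$ is not degenerate, and put $H=\ker w\cap\ker w'$.

Since $\rho(l,x)<\rho(l-1,x)$, some column has degree $l$. Take $\tau$ for that column. Considering in turn $j\le m$, $m<j\le m'$ and $j>m'$, we find
$$\dim(F_j(x)\cap H)\ge\mathcal P^\#(j)-\mathbf 1_{j\ge l}.$$
By lemma 2.3(1), the other $r-1$ columns can be chosen to give a basis of $H$. Then $K=\langle w,w'\rangle$, and $\phi$ is not singular at $x$. ∎

**Lemma 5.4.** *Suppose that $\dim Z>0$, $\rho(\cdot,Z)\ge0$ and $\rho(l,Z)=0$. Put $i=\mathcal P^\#(l)$ and*
$$\Delta(\phi)=\phi_1\wedge\dots\wedge\phi_i\in\textstyle\bigwedge^iF_l(\zeta).$$
*The $\Delta(\phi)$ span a one-dimensional $k$-space if and only if $l<c(Z)$ and $\rho(j,Z)=0$ for all $j\le l$.*

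*Proof.* Suppose that $\rho(j,Z)>0$ for some $j<l$. Then $t=\mathcal P^\#(j)+1$ satisfies $t\le i$ and $a_t>j$. We can choose $i$ sections, independent at $\zeta$, of degrees $a_1,\dots,a_{t-1},j,a_{t+1},\dots,a_i$. Multiplying the $t$th one by arbitrary forms of degree $a_t-j$ gives values of $\Delta$ which are not proportional over $k$.

Suppose that $\rho(j,Z)=0$ for all $j\le l$. Then $\Delta(\phi)$ is the product, over $j\le l$, of the determinants of the columns of degree $j$ in $F_j(\zeta)/F_{j-1}(\zeta)$. These columns range independently over $E_j$. By Cramer's rule, the values of the $j$th factor are proportional over $k$ exactly when $\dim_kE_j=\dim F_j(\zeta)/F_{j-1}(\zeta)$. ∎

**Theorem 5.5.** *Let $X\in\mathcal L$.*

1. *The class of $X$ has a reduced member if and only if* (A) *holds for all $Z$ of codimension two and* (B) *holds for all $Z$ of codimension one.*
2. *Suppose that $X$ is integral and is not the only member of its class. Then the class has an integral member which is nonsingular in codimension one if and only if* (A) *holds for all $Z$ of codimension three and* (B) *holds for all $Z$ of codimension two.*

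By proposition 4.1, part (2) covers every non-minimal integral class. When the members of $\mathcal L$ are locally Cohen–Macaulay, it characterizes those classes which contain a normal variety.

*Proof.* Put $q=2$ in case (1) and $q=3$ in case (2). Then $\rho\ge0$ in codimension $<q$ by corollary 2.4. In case (2) this holds because otherwise every member of the class would contain $X$, and so equal it. Integrality is open on $V^\circ$, and so is the condition that $\operatorname{Sing}X_\phi$ have codimension $>q$ in $\mathbb P^n$. It is therefore enough to study the general $\phi$.

*Necessity.* Use a resolution of any member of the class. If (A) fails for some $Z$ of codimension $q$, then every $X_\phi$ is singular along $Z$ by lemma 5.3.

Suppose that $(l,m)$ violates (B) for some $Z$ of codimension $q-1$. Choose a smooth dense open set $Z^\circ\subset Z$ on which the $F_j$ are trivial subbundles and $(l,m)$ is degenerate. The $\Delta(\phi)$ lie in a finite dimensional space of regular functions on $Z^\circ$, so their poles on the normalization of $Z$ are bounded. Those without zeros on $Z^\circ$ thus have only finitely many possible divisors, and lie on finitely many lines. By lemma 5.4 and the irreducibility of $V$, the general $\Delta(\phi)$ vanishes on a nonempty divisor in $Z^\circ$.

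At a point $x$ of this divisor, the columns of degree $\le l$ are dependent. Since $\rho(m,x)=0$, some nonzero $w\in F_m(x)^\perp$ kills all the columns. By degeneracy and lemma 5.1, $\phi$ is singular at $x$. So $\operatorname{Sing}X_\phi$ has codimension $\le q$.

*Sufficiency.* Use a trim resolution of $X$, and suppose that $\operatorname{Sing}X_\phi$ has codimension $\le q$ for general $\phi$. We show that (A) or (B) fails.

The codimension is exactly $q$, since in case (2) the general $X_\phi$ is integral. So there is an irreducible closed set $\Sigma\subset V\times\mathbb P^n$ of codimension $q$ which dominates $V$ and whose general point is a singular point of its fibre $X_\phi$. By generic smoothness, $\Sigma$ misses the open set where $\mathcal X$ is smooth of codimension two.

Let $Z$ be the closure of the image of $\Sigma$ in $\mathbb P^n$, and let $t\le q$ be its codimension. Let $(\phi,x)\in\Sigma$ be general. The fibre $\Sigma_x$ has codimension $q-t$ in $V$. If $t=q$, then (A) fails for $Z$ by lemma 5.3. So assume $t<q$.

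By lemma 2.5(1), a column which depends at $x$ on its predecessors has degree $\ge s$. By lemma 2.3(3), having two such columns is a condition of codimension $\ge3$. If $t=0$ the codimension is $\ge5$, by lemma 2.5(2). In either case it exceeds $q-t$, so $\phi$ has rank $r-1$ at $x$.

Let $i,\tau,w$ be as in lemma 5.1(2), and put $l=a_i\ge s$. Let $m\ge l$ be the largest integer with $w\in F_m(x)^\perp$. Up to scalars, such linear forms $w$ depend on $r-\dim F_m(x)$ parameters. Each imposes $r-\mathcal P^\#(m)$ conditions on the columns of degree $>m$. These conditions are independent of the condition on the first $i$ columns, so
$$q-t\ \ge\ (\dim F_l(x)-i+1)+\rho(m,Z)\ \ge\ \rho(l,Z)+\rho(m,Z)+1.\tag{3}$$

Suppose that $t=0$. By (3) and lemma 2.5(2), we have $q=3$ and $\rho(l,Z)=\rho(m,Z)=1$. Since $F_m(x)\ne\mathcal N|_x$, it follows that $l\le m<a_r$. Extend $\phi$ to a good $\psi=(\phi,\sigma)$. By lemma 3.5(2), the space $F_l(x)$ is spanned by $\sigma$ and the $\phi_j$ of degree $\le l$. It has dimension $\mathcal P^\#(l)+1$, so these sections are independent at $x$. This contradicts the choice of $i$.

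Suppose that $t=1$ and $q=3$. Then $\rho(l,Z)=0$ or $\rho(m,Z)=0$. Again extend $\phi$ to a good $\psi$. By lemma 3.5(3), $Z$ is the integral hypersurface defined by
$$\det\psi=\det(\phi_1,\dots,\phi_{i-1},\tau,\phi_{i+1},\dots,\phi_r,\sigma).$$
Now $\tau(x)=0$, and $w$ kills $d\tau$, all $\phi_j(x)$, and $\sigma(x)\in F_l(x)$. So the differential of $\det\psi$ vanishes at the general point $x$ of $Z$, which is absurd.

Hence $t=q-1$. By (3), $\rho(l,Z)=\rho(m,Z)=0$ and $i=\mathcal P^\#(l)$. By lemma 2.3(2), the divisor $\Sigma_x$ contains every map whose first dependent column at $x$ is the $i$th. Replace $m$ by the largest integer with $\rho(m,Z)=0$. We claim that $(l,m)$ is degenerate at $x$.

If not, choose $\tau'\in H^0(\mathcal N(l))$ vanishing at $x$ and $w'\in F_m(x)^\perp$ with $w'(d\tau')\ne0$. For every $j$ we have $\dim(F_j(x)\cap\ker w')\ge\mathcal P^\#(j)$. So there are columns whose values at $x$ form a basis of $\ker w'$. Replace the $i$th of them by $\tau'$. The resulting map $\phi'$ lies in $\Sigma_x$, and for this map $K\cap F_l(x)^\perp=kw'$. By lemma 5.1(2), $\mathcal X$ is smooth of codimension two at $(\phi',x)$. This contradiction proves the claim.

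Finally, $\Delta(\phi)$ is nonzero because $\phi$ is general in $V$, and it vanishes at $x$, which is general in $Z$. So the values of $\Delta$ are not all proportional. By lemma 5.4, (B) fails for $Z$. ∎

**Example 5.6.** Take $n=3$ and degrees $(1,1,b,b)$ with $b\ge2$ in example 4.6. This is one of the Koszul classes studied in [7] and [10]. Let $L$ be the line $f_1=f_2=0$. The integral classes are those in which $s_X\le2$ and $\bar\theta_X$ has nonempty support $[u,v]$ with $u\le b+1$ and $v\ge b$. For these classes,
$$\rho(l,x)=\bar\theta_X(l)+\mathbf 1_{l\ge s_X}-\mathbf 1_{x\in L}\,\mathbf 1_{2\le l<2b}\ \ge\ 0.$$
So (A) holds at every point, and (B) can fail only for $Z=L$ and $2\le l\le m<2b$.

In this range, $(l,m)$ is degenerate along $L$ exactly when $l\le b<m$. Indeed, on $L$ we have $F_m=0$ for $m\le b$ and $F_m=\langle e_1,e_2\rangle$ for $b<m<2b$. Sections of $\mathcal N_0$ of degree $\le b$ are multiples of $e_{12}$, whose differential is nonzero and takes values in $\langle e_1,e_2\rangle$. In degree $b+1$, the section $f_4(x)e_{13}-f_3(x)e_{14}$ vanishes at $x\in L$, and its differential does not take values in $\langle e_1,e_2\rangle$.

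Since $c(L)>b$, theorem 5.5 shows that an integral class contains no smooth curve precisely when
$$s_X<2<u\qquad\text{and}\qquad v<2b-1.$$

## References

[1] M. Amasaki, *Integral arithmetically Buchsbaum curves in $\mathbb P^3$*, J. Math. Soc. Japan 41 (1989), 1–8.

[2] M.-C. Chang, *A filtered Bertini-type theorem*, J. Reine Angew. Math. 397 (1989), 214–219.

[3] L. Gruson and C. Peskine, *Genre des courbes de l'espace projectif*, Lecture Notes in Math. 687, Springer, 1978, 31–59.

[4] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Progress in Math. 42, Birkhäuser, 1983.

[5] S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974), 287–297.

[6] M. Martin-Deschamps and D. Perrin, *Sur la classification des courbes gauches*, Astérisque 184–185 (1990).

[7] M. Martin-Deschamps and D. Perrin, *Quand un morphisme de fibrés dégénère-t-il le long d'une courbe lisse?*, Lecture Notes in Pure and Appl. Math. 200, Dekker, 1998.

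[8] S. Nollet, *Even linkage classes*, Trans. Amer. Math. Soc. 348 (1996), 1137–1162.

[9] S. Nollet, *Integral subschemes of codimension two*, J. Pure Appl. Algebra 141 (1999). Numbering follows arXiv:alg-geom/9504008.

[10] S. Nollet, *Fixed loci in even linkage classes*, J. Commut. Algebra 16 (2024), 477–496.

[11] S. Nollet and A. P. Rao, *Smoothing surfaces on fourfolds*, arXiv:2501.05630.

[12] G. Paxia and A. Ragusa, *Irreducible Buchsbaum curves*, Comm. Algebra 23 (1995).
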